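\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bg}{\bar\gamma}

\title{One martingale identity for the\\ L\'evy insurance risk model with tax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou and Zhou \cite{KZ} used excursion theory to compute the two-sided exit transform, the present value of tax and a Gerber--Shiu function for a L\'evy risk process with a general tax rate. We prove all three identities, under the original hypotheses, by stopping one martingale and inverting one Laplace transform. This produces a function whose maximum is located at the ruin boundary. Its first derivative there gives the exit problem, its increments up to the maximum give ruin by a jump, and its second derivative gives ruin by creeping. No excursion theory, change of measure, earlier exit identity or smoothness theorem for scale functions is needed.
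\end{abstract}

\noindent{\bf Keywords:} L\'evy insurance risk process, tax, ruin, scale function, Kella--Whitt martingale.

\noindent{\bf Mathematics Subject Classification:} Primary 60G51, 91G05; Secondary 60G44.

\section{Introduction and main results}

In the loss-carry-forward model of Albrecher and Hipp \cite{AH}, an insurer is taxed only while its surplus is at a record level. The model was carried over to spectrally negative L\'evy processes in \cite{ARZ}, and level-dependent rates were introduced for Cram\'er--Lundberg processes in \cite{ABBR}. Kyprianou and Zhou \cite{KZ} combined the two extensions and proved the three theorems stated below. Their argument uses the Poisson point process of excursions from the maximum, the law of the excursion height and an exponential change of measure. For the third theorem it also uses two theorems of Pistorius on reflected processes. Extensions to other rates and to draw-down times appear in \cite{KO,LVZ,WCL}.

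A second known method, going back to Lehoczky \cite{Leh}, compares the process with a simpler one over a small increase of the maximum; see \cite{AI,ALL,LLZ}. The shortest proof of the exit identity that we know of, due to Avram, Li and Li \cite{ALL}, is of this kind. It takes the solution of the untaxed exit problem as input, and it is written for monotone tax rates and continuously differentiable scale functions. That paper does not treat the full joint law in Theorem \ref{T3}. Our aim is a single short argument that gives all three theorems directly from the Laplace transform defining the scale function.

Let $X$ be a spectrally negative L\'evy process whose paths are not monotone, with law $\bP_x$ when started from $x$. Write $\psi(\lambda)=\log\bE_0[e^{\lambda X_1}]$, $\lambda\ge0$, for its Laplace exponent, $\sigma$ for its Gaussian coefficient and $\nu$ for the L\'evy measure of $-X$. Put $S_t=\sup_{u\le t}X_u$. The tax rate is a measurable function $\gamma:[0,\infty)\to[0,1)$ with $\int_0^\infty(1-\gamma(s))\,ds=\infty$, and the surplus after tax is
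\[
U_t=X_t-\int_0^t\gamma(S_u)\,dS_u .
\]
We fix the initial capital $x>0$ and set
\[
\bg(s)=x+\int_x^s(1-\gamma(y))\,dy,\qquad s\ge x,
\]
which is an increasing homeomorphism of $[x,\infty)$. With $\inf\emptyset=\infty$, let
\[
\tau_a^+=\inf\{t>0:U_t>a\},\qquad \tau_0^-=\inf\{t>0:U_t<0\},\qquad S^U_t=\sup_{u\le t}U_u .
\]
Expectations involving the state at ruin are always taken on $\{\tau_0^-<\infty\}$.

For $q\ge0$, let $\Phi(q)$ be the largest root of $\psi=q$. The scale function $W^{(q)}:\mathbb{R}\to[0,\infty)$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{scale}
\int_0^\infty e^{-\lambda y}W^{(q)}(y)\,dy=\frac1{\psi(\lambda)-q},\qquad\lambda>\Phi(q).
\end{equation}
We take its existence as known \cite[Chapter 8]{Kyp}, since the theorems cannot be stated without it. Being monotone, it has a derivative $W^{(q)\prime}$ almost everywhere. The only other property we import is its behaviour at the origin \cite[Lemmas 3.1 and 3.2]{KKR},
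\begin{equation}\label{origin}
\lim_{h\downarrow0}\frac{h}{W^{(q)}(h)}=\frac{\sigma^2}{2},
\end{equation}
and this is used only for the creeping formula \eqref{creep}.

The results of \cite{KZ} are as follows.

\begin{thm}[Two-sided exit problem]\label{T1}
If $q\ge0$ and $a>x$, then
\begin{equation}\label{exit}
\bE_x\big[e^{-q\tau_a^+};\tau_a^+<\tau_0^-\big]
=\exp\left\{-\int_x^a\frac{W^{(q)\prime}(y)}{W^{(q)}(y)\,(1-\gamma(\bg^{-1}(y)))}\,dy\right\}.
\end{equation}
\end{thm}

\begin{thm}[Present value of tax paid until ruin]\label{T2}
If $q\ge0$, then
\[
\bE_x\left[\int_0^{\tau_0^-}e^{-qu}\gamma(S_u)\,dS_u\right]
=\int_x^\infty\exp\left\{-\int_x^t\frac{W^{(q)\prime}(\bg(s))}{W^{(q)}(\bg(s))}\,ds\right\}\gamma(t)\,dt .
\]
\end{thm}

\begin{thm}[Gerber--Shiu function]\label{T3}
Let $\kappa=\inf\{t\ge0:S_t=S_{\tau_0^-}\}$ be the time at which the last record level before ruin is reached. For $\alpha,\beta\ge0$ and $\theta\ge x$, put
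\[
K_\alpha(\theta)=\frac1{1-\gamma(\bg^{-1}(\theta))}
\exp\left\{-\int_x^\theta\frac{W^{(\alpha)\prime}(v)}{W^{(\alpha)}(v)\,(1-\gamma(\bg^{-1}(v)))}\,dv\right\}.
\]
Then, for $0<y\le\theta$ and $z>0$,
\begin{multline}\label{jump}
\bE_x\big[e^{-\alpha\kappa-\beta(\tau_0^--\kappa)};\,S^U_{\tau_0^-}\in d\theta,\ U_{\tau_0^--}\in dy,\ -U_{\tau_0^-}\in dz\big]\\
=K_\alpha(\theta)\,d\theta\,\bigg[\Big\{W^{(\beta)\prime}(\theta-y)-\frac{W^{(\beta)\prime}(\theta)}{W^{(\beta)}(\theta)}W^{(\beta)}(\theta-y)\Big\}dy
+W^{(\beta)}(0)\,\delta_\theta(dy)\bigg]\nu(y+dz),
\end{multline}
and
\begin{equation}\label{creep}
\bE_x\big[e^{-\alpha\kappa-\beta(\tau_0^--\kappa)};\,S^U_{\tau_0^-}\in d\theta,\ U_{\tau_0^-}=0\big]
=K_\alpha(\theta)\,\frac{\sigma^2}2\left\{\frac{W^{(\beta)\prime}(\theta)^2}{W^{(\beta)}(\theta)}-W^{(\beta)\prime\prime}(\theta)\right\}d\theta .
\end{equation}
\end{thm}

\begin{remark}
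The preprint version of \cite{KZ} states \eqref{jump} for $y<\theta$. We also include the atom at $y=\theta$, as in \cite{KO}; it accounts for ruin by a jump from the maximum. The almost everywhere existence of the second derivative in \eqref{creep} will come out of the proof. So will the absolute continuity of $W^{(q)}$, which for $\gamma=0$ turns \eqref{exit} into the classical formula $W^{(q)}(x)/W^{(q)}(a)$.
\end{remark}

\begin{remark}
The martingale we use is that of Kella and Whitt \cite{KW}. Martingale treatments of untaxed exit problems are given in \cite{KP,NY}, and the use of optional stopping to find the law of a maximum is familiar from \cite{AY,Rog}. The path identities and the time change at the start of Section \ref{proofs} are already in \cite{KZ}. The grid argument that separates $\alpha$ from $\beta$ is in the spirit of \cite{Leh,LLZ}. The step we have not found elsewhere is to invert the stopped identity while all its terms are still unknown, separate them by their supports, and identify them from the resulting change of sign.
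\end{remark}

\section{Proofs of main results}\label{proofs}

Write $\tau=\tau_0^-$, $Y=S-X$ and $T_s=\inf\{t\ge0:S_t>s\}$ for $s\ge x$. Since $X$ has no positive jumps, $S$ is continuous, and so
\[
U=\bg(S)-Y .
\]
When $T_s<\infty$ we have $S_{T_s}=s$ and $Y_{T_s}=0$. Thus $U\le\bg(S)$, with equality at every finite $T_s$, which gives
\[
S^U=\bg(S)\qquad\text{and}\qquad\tau^+_{\bg(s)}=T_s .
\]
The times $T_s$ and $\tau$ cannot be equal and finite, because $U_{T_s}>0\ge U_\tau$. On $\{\tau<\infty\}$ we have $T_s<\tau$ exactly when $S_\tau>s$.

Fix $q\ge0$. The function to be determined is
\[
p(s)=p_q(s)=\bE_x\big[e^{-qT_s};T_s<\tau\big],\qquad s\ge x .
\]
It is nonincreasing and takes values in $[0,1]$. The substitutions $t=T_s$ and $\theta=\bg(s)$ give, for measurable $f,g\ge0$,
\begin{gather}
\bE_x\int_0^\tau e^{-qt}f(S_t,Y_t)\,dS_t=\int_x^\infty f(s,0)\,p(s)\,ds,\label{time}\\
\int_x^\infty g(\bg(s))(1-\gamma(s))\,ds=\int_x^\infty g(\theta)\,d\theta.\label{level}
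\end{gather}
As $\gamma<1$, \eqref{level} shows that a property holding for almost every $\theta$ holds at $\bg(s)$ for almost every $s$.

Abbreviate $w=W^{(q)}$, $\phi=w'/w$ and $\bar w(y)=\int_{-\infty}^yw(u)\,du$. Stieltjes measures such as $w(dy)$ include their atom at $0$. On $[x,\infty)\times[0,\infty)$ define two positive measures,
\[
R(ds,dy)=\bE_x\int_0^\tau e^{-qt}\ind_{\{S_t\in ds,\,Y_t\in dy\}}\,dt,\qquad
G(ds,dy)=\bE_x\big[e^{-q\tau}w(y-Y_\tau);S_\tau\in ds\big]\,dy .
\]
All three theorems rest on the following description of them.

\begin{lemma}\label{key}
The function $p$ is Lipschitz and $p(x)=1$. With $F_s(y)=p(s)w(y)+p'(s)\bar w(y)$, defined for almost every $s$, we have
\begin{equation}\label{RG}
R(ds,dy)=\ind_{\{y\le\bg(s)\}}\,ds\,F_s(dy),\qquad
G(ds,dy)=-\ind_{\{y>\bg(s)\}}\,ds\,F_s(dy).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda>\Phi(q)$. The process $Z_t=e^{-qt-\lambda Y_t}$ is the product of the square integrable martingale $M_t=e^{\lambda X_t-\psi(\lambda)t}$ and the continuous finite variation process $A_t=e^{(\psi(\lambda)-q)t-\lambda S_t}$. Therefore
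\[
Z_t-1-(\psi(\lambda)-q)\int_0^tZ_u\,du+\lambda\int_0^tZ_u\,dS_u=\int_0^tA_u\,dM_u ,
\]
and this is a martingale because $A$ is bounded on bounded time intervals.

Fix $b\ge x$. Before $\tau\wedge T_b$ we have $0\le U\le X\le b$, so this time is almost surely finite. Take expectations at $\tau\wedge T_b\wedge n$ and let $n\to\infty$, using bounded convergence for $Z$ and monotone convergence for the integrals. By \eqref{time}, the result is
\[
(\psi(\lambda)-q)\int_{[0,\infty)}e^{-\lambda y}R([x,b],dy)+1-p(b)
=\bE_x\big[e^{-q\tau-\lambda Y_\tau};S_\tau\le b\big]+\lambda\int_x^bp(s)\,ds .
\]
By \eqref{scale}, the measures $w(y-c)\,dy$, for $c\ge0$, and $w(dy)$ have Laplace transforms $e^{-\lambda c}/(\psi(\lambda)-q)$ and $\lambda/(\psi(\lambda)-q)$. Dividing by $\psi(\lambda)-q$ and using uniqueness of Laplace transforms, we obtain an equality of locally finite measures,
\begin{equation}\label{inverted}
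R([x,b],dy)+(1-p(b))\,w(y)\,dy=G([x,b],dy)+w(dy)\int_x^bp(s)\,ds .
\end{equation}
Now $Y_t\le\bg(S_t)$ for $t<\tau$, whereas $Y_\tau\ge\bg(S_\tau)$. Hence
\begin{equation}\label{support}
R\text{ is carried by }\{y\le\bg(s)\}\quad\text{and}\quad G\text{ is carried by }\{y>\bg(s)\}.
\end{equation}
In particular, evaluating \eqref{inverted} on $[0,x]$ gives
\[
R([x,b]\times[0,x])+(1-p(b))\,\bar w(x)=w(x)\int_x^bp(s)\,ds .
\]
Both terms on the left are nonnegative and nondecreasing in $b$, while the right side is Lipschitz and vanishes at $b=x$. So $p$ is Lipschitz and $p(x)=1$. Substituting $1-p(b)=-\int_x^bp'(s)\,ds$ in \eqref{inverted}, and recalling that $b$ is arbitrary, we find $R-G=ds\,F_s(dy)$ on bounded sets. Together with \eqref{support}, this is \eqref{RG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The measures $R$ and $G$ are positive. Apply \eqref{RG} to the countably many $y$-intervals with rational endpoints and use the continuity of $F_s$ on $[0,\infty)$. This shows that, for almost every $s$, the function $F_s$ is nondecreasing on $[0,\bg(s)]$ and nonincreasing on $[\bg(s),\infty)$. So it has a maximum at $\bg(s)$. For almost every $s$ it is also differentiable there, because $w$ is. Hence $F_s'(\bg(s))=0$, that is,
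\begin{equation}\label{ode}
p'(s)=-\phi(\bg(s))\,p(s)\qquad\text{for almost every }s .
\end{equation}
Since $p$ is Lipschitz and $p(x)=1$, integrating $(\log p)'$ gives
\begin{equation}\label{p}
p(b)=\exp\left\{-\int_x^b\phi(\bg(s))\,ds\right\}
\end{equation}
as long as $p(b)>0$. If $p$ had a first zero, both sides would vanish from that point on by monotonicity, so \eqref{p} holds for every $b\ge x$. Take $b=\bg^{-1}(a)$ and apply \eqref{level} to get \eqref{exit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $f(s,y)=\gamma(s)$ in \eqref{time} and insert \eqref{p}.
\end{proof}

From now on $\theta$ stands for $\bg(s)$. By \eqref{ode}, for almost every $s$,
\begin{equation}\label{F}
F_s(y)=p(s)\{w(y)-\phi(\theta)\bar w(y)\}.
\end{equation}
Theorem \ref{T3} calls for a little regularity of $w$. The following fact is known from excursion theory, but the change of sign just found proves it as well.

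\begin{lemma}\label{concave}
The function $\log w$ is concave on $(0,\infty)$.
\end{lemma}

\begin{proof}
For almost every $s$ with $p(s)>0$, \eqref{F} shows that the Stieltjes measure of $y\mapsto e^{-\phi(\theta)y}w(y)$ is $e^{-\phi(\theta)y}F_s(dy)/p(s)$. This function is therefore maximal at $\theta$, which means that $\log w$ lies below its tangent at $\theta$. Such points $\theta$ exist arbitrarily close to $x$. Since $x>0$ is arbitrary and $w$ does not depend on $x$, they are dense in $(0,\infty)$. At each of them $\log w$ lies on or above every chord spanning that point, and by continuity the same holds at every point.
\end{proof}

Taking $w'$ to be the right derivative, we see that $\phi$ is finite and nonincreasing on $(0,\infty)$. Consequently $p>0$ by \eqref{p}, and $w''=(w\phi)'$ exists almost everywhere. Also $w$ is locally Lipschitz on $(0,\infty)$, so $w(dy)=w(0)\delta_0(dy)+w'(y)\,dy$.

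\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{level} and \eqref{p}, the substitution $\theta=\bg(s)$ turns $p_q(s)\,ds$ into $K_q(\theta)\,d\theta$. We may therefore work with $S_\tau$ in place of $S^U_\tau$. We first treat the case $\alpha=\beta=q$.

\medskip\noindent{\it Ruin by a jump.}
The processes $U$ and $X$ have the same jumps. The compensation formula for these jumps gives, for measurable $f\ge0$,
\begin{align*}
\bE_x\big[e^{-q\tau}f(S_\tau,U_{\tau-},-U_\tau);U_\tau<0\big]
&=\bE_x\int_0^\tau e^{-qt}\int_{(0,\infty)}f(S_t,U_t,z)\,\nu(U_t+dz)\,dt\\
&=\int R(ds,du)\int_{(0,\infty)}f(s,\theta-u,z)\,\nu(\theta-u+dz).
\end{align*}
By \eqref{RG} and \eqref{F},
\[
R(ds,du)=p(s)\,ds\,\big[\{w'(u)-\phi(\theta)w(u)\}\ind_{\{0<u<\theta\}}\,du+w(0)\delta_0(du)\big].
\]
Setting $y=\theta-u$ gives \eqref{jump}.

\medskip\noindent{\it Ruin by creeping.}
If $N$ is Lebesgue null, then $G(N\times[0,\infty))=0$ by \eqref{RG}, and so $\bP_x(\tau<\infty,\,S_\tau\in N)=0$. We can thus disintegrate
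\[
\bE_x\big[e^{-q\tau};S_\tau\in ds,\ -U_\tau\in dz\big]=ds\,Q_s(dz),
\]
where each $Q_s$ is a finite measure on $[0,\infty)$. We need to find $Q_s(\{0\})$.

For Borel $B$, compute the $G$-mass of $\{(s,y):s\in B,\ \theta<y\le\theta+h\}$ in two ways: from the definition of $G$, using $Y_\tau=\bg(S_\tau)-U_\tau$, and from \eqref{RG}. This yields, for almost every $s$ and all rational $h>0$,
\[
\int_{[0,\infty)}\frac{\bar w(h-z)}{\bar w(h)}\,Q_s(dz)=\frac{F_s(\theta)-F_s(\theta+h)}{\bar w(h)} .
\]
Let $h\downarrow0$. The left side lies between $Q_s(\{0\})$ and $Q_s([0,h])$, so it tends to $Q_s(\{0\})$. For almost every $s$, $F_s'(\theta)=0$ and $F_s''(\theta)$ exists, so the numerator on the right is $-\frac12F_s''(\theta)h^2+o(h^2)$. Also $h^2/\bar w(h)\to\sigma^2$ by \eqref{origin}. Hence, by \eqref{F},
\[
Q_s(\{0\})=-\frac{\sigma^2}2F_s''(\theta)=p(s)\,\frac{\sigma^2}2\left\{\frac{w'(\theta)^2}{w(\theta)}-w''(\theta)\right\}.
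\]
This is \eqref{creep}, including the case $\sigma=0$.

\medskip\noindent{\it Two discount rates.}
Let $H\ge0$ be a bounded measurable function of $(S_\tau,U_{\tau-},U_\tau)$ that vanishes unless $\tau<\infty$ and $S_\tau\le b$, for some $b$. It remains to show that
\begin{equation}\label{rates}
\bE_x\big[e^{-\alpha\kappa-\beta(\tau-\kappa)}H\big]=\bE_x\left[e^{-\beta\tau}\frac{p_\alpha(S_\tau)}{p_\beta(S_\tau)}H\right],
\end{equation}
since this replaces $p_\beta(s)\,ds$ by $p_\alpha(s)\,ds$ in the formulae just proved.

The surplus $U$ is a function of $(X,S)$, and this pair equals $(r,r)$ at time $T_r$. So for $x\le r<r'$ the strong Markov property gives
\[
\bE_x\big[e^{-\alpha T_r-\beta(\tau-T_r)}H;\ r<S_\tau\le r'\big]=p_\alpha(r)\,C,
\]
where $C$ does not depend on $\alpha$. Taking $\alpha=\beta$ shows that $C=\bE_x[e^{-\beta\tau}H;\,r<S_\tau\le r']/p_\beta(r)$. Sum over consecutive points $r,r'$ of the grid $\{x+k/n:k=0,1,\dots\}$, noting that $S_\tau>x$ almost surely because $p(x)=1$. If $r_n$ denotes the largest grid point strictly below $S_\tau$, we get
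\[
\bE_x\big[e^{-\alpha T_{r_n}-\beta(\tau-T_{r_n})}H\big]=\bE_x\left[e^{-\beta\tau}\frac{p_\alpha(r_n)}{p_\beta(r_n)}H\right].
\]
As $n\to\infty$, $r_n$ tends to $S_\tau$ from below, so $T_{r_n}\to\kappa$. The ratio $p_\alpha/p_\beta$ is continuous on $[x,b]$, and bounded convergence gives \eqref{rates}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABBR} H. Albrecher, S. Borst, O. Boxma and J. Resing (2009). The tax identity in risk theory -- a simple proof and an extension. {\it Insurance Math. Econom.} {\bf 44}, 304--306.

\bibitem{AH} H. Albrecher and C. Hipp (2007). Lundberg's risk process with tax. {\it Bl\"atter der DGVFM} {\bf 28}, 13--28.

\bibitem{AI} H. Albrecher and J. Ivanovs (2014). Power identities for L\'evy risk models under taxation and capital injections. {\it Stoch. Syst.} {\bf 4}, 157--172.

\bibitem{ARZ} H. Albrecher, J.-F. Renaud and X. Zhou (2008). A L\'evy insurance risk process with tax. {\it J. Appl. Probab.} {\bf 45}, 363--375.

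\bibitem{ALL} F. Avram, B. Li and S. Li (2018). General drawdown of general tax model in a time-homogeneous Markov framework. arXiv:1810.02079.

\bibitem{AY} J. Az\'ema and M. Yor (1979). Une solution simple au probl\`eme de Skorokhod. In {\it S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. {\bf 721}, Springer, 90--115.

\bibitem{KW} O. Kella and W. Whitt (1992). Useful martingales for stochastic storage processes with L\'evy input. {\it J. Appl. Probab.} {\bf 29}, 396--403.

\bibitem{KKR} A. Kuznetsov, A. E. Kyprianou and V. Rivero (2012). The theory of scale functions for spectrally negative L\'evy processes. In {\it L\'evy Matters II}, Lecture Notes in Math. {\bf 2061}, Springer, 97--186.

\bibitem{Kyp} A. E. Kyprianou (2014). {\it Fluctuations of L\'evy Processes with Applications}, 2nd edn. Springer.

\bibitem{KO} A. E. Kyprianou and C. Ott (2012). Spectrally negative L\'evy processes perturbed by functionals of their running supremum. {\it J. Appl. Probab.} {\bf 49}, 1005--1014.

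\bibitem{KP} A. E. Kyprianou and Z. Palmowski (2005). A martingale review of some fluctuation theory for spectrally negative L\'evy processes. In {\it S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. {\bf 1857}, Springer, 16--29.

\bibitem{KZ} A. E. Kyprianou and X. Zhou (2009). General tax structures and the L\'evy insurance risk model. {\it J. Appl. Probab.} {\bf 46}, 1146--1156. Preprint: arXiv:0902.4340.

\bibitem{LLZ} D. Landriault, B. Li and H. Zhang (2015). On magnitude, asymptotics and duration of drawdowns for L\'evy models. arXiv:1506.08408.

\bibitem{Leh} J. P. Lehoczky (1977). Formulas for stopped diffusion processes with stopping times based on the maximum. {\it Ann. Probab.} {\bf 5}, 601--607.

\bibitem{LVZ} B. Li, N. L. Vu and X. Zhou (2017). Exit problems for general draw-down times of spectrally negative L\'evy processes. arXiv:1702.07259.

\bibitem{NY} L. Nguyen-Ngoc and M. Yor (2005). Some martingales associated to reflected L\'evy processes. In {\it S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. {\bf 1857}, Springer, 42--69.

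\bibitem{Rog} L. C. G. Rogers (1993). The joint law of the maximum and terminal value of a martingale. {\it Probab. Theory Related Fields} {\bf 95}, 451--466.

\bibitem{WCL} W. Wang, P. Chen and S. Li (2019). Generalized expected discounted penalty function at general drawdown for L\'evy risk processes. arXiv:1906.01449.

\end{thebibliography}

\end{document}
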